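\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\dtv{d_{\mathrm{TV}}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}

\title{A uniform approximation with optimal error\\ for the extinction time of the logistic process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit laws for the extinction time of the logistic (SIS) process on $n$ individuals have been classified into six regions, for bounded infection rates and without error bounds. We show that one approximation is valid everywhere. For every infection rate and every initial state, the extinction time is within total variation distance $C/n$ of the extinction time of a logistic Feller diffusion, where $C$ is an absolute constant. The order $1/n$ is optimal. The same method attaches a rate to each of the known limit laws, and extends the classification to unbounded infection rates.
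\end{abstract}

\section{Introduction}

Given an integer $n\ge1$ and a real $r\ge0$, the logistic process is the Markov chain on $\{0,\dots,n\}$ with transitions
\[
X\to\begin{cases}X+1&\text{at rate}\quad rX(1-X/n),\\ X-1&\text{at rate}\quad X.\end{cases}
\]
It counts the infectious individuals in an SIS epidemic in a well-mixed population of size $n$. We study the time $\tau$ at which it reaches $0$, starting from $X_0=k$.

For fixed $r$, Kryscio and Lef\`evre \cite{KL} showed that $\E\tau$ passes from logarithmic to exponential growth in $n$ as $r$ crosses $1$. Andersson and Djehiche \cite{AD} found the limit laws on either side. N\aa sell \cite{Na} located the critical window $r-1=O(n^{-1/2})$, and Dolgoarshinnykh and Lalley \cite{DL} proved that in this window the rescaled process converges to a logistic Feller diffusion. Brightwell, House and Luczak \cite{BHL} obtained the Gumbel limit throughout the subcritical phase.

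The closest work to ours is that of Foxall \cite{Fo}, who settled the remaining cases. He considers sequences $(r_n)$ and $(k_n)$ for which $r_n$ has a finite limit and three other quantities converge. He divides them into six regions and finds the weak limit of the rescaled extinction time in each.

These theorems give no error bounds, so for a given triple $(n,r,k)$ they do not say which approximation to use, or how good it is. Total variation estimates for the population size are known when the process stays well above the threshold: see Barbour and Pollett \cite{BP}, Chazottes, Collet and M\'el\'eard \cite{CCM}, and, for models with an Allee effect, Hou, Yan and Zhou \cite{HYZ}. We know of no error bound for $\tau$ that holds across the phase transition. The usual diffusion approximation does not supply one. As Doering, Sargsyan and Sander \cite{DSS} showed, for fixed $r>1$ it gives the wrong exponential order for $\E\tau$.

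Our results can be summarized as follows. With a suitable choice of coefficients and of initial law, the logistic Feller diffusion approximates $\tau$ in all phases at once. The error in total variation is at most $C/n$, with no assumption on $r$ or $k$. This is of smaller order than the mesh $n^{-1/2}$ of the chain in the critical scaling. It cannot be improved by adjusting the coefficients or by changing the initial law. We also obtain the limit laws of \cite{Fo} with rates, and remove the assumption that $r$ is bounded.

\section{Setting and main results}

We suppress the dependence on $n$, $r$ and $k$. The letters $C$ and $\eta$ denote positive absolute constants that may change from line to line, and $C_K,\eta_K$ may depend on $K$. Put
\[
d=r-1,\qquad \beta=\frac rn,\qquad s=\frac r{3n},\qquad b=\frac{\sqrt n\,|d|}{\max(r,1)} .
\]
Let $\Gamma_k$ be a sum of $k$ independent standard exponential variables, with $\Gamma_0=0$. The \emph{logistic Feller diffusion} with coefficients $(\delta,\kappa)$ solves
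\begin{equation}\label{eq:Y}
dY=Y(\delta-\kappa Y)\,dt+\sqrt{2Y}\,dB .
\end{equation}
Its extinction time is $T=\inf\{t\colon Y_t=0\}$. Let $\lambda(\delta,\kappa)$ and $\lambda_1$ be the extinction rates of $Y$ and of $X$ from their quasi-stationary distributions. These are the principal eigenvalues of the two killed generators.

\medskip\noindent\textbf{Choice of coefficients.} Let
\[
\delta=r-1+s,\qquad \kappa_0=s(r+2+5s).
\]
If $d\le n^{-1/2}$, let $\kappa=\kappa_0$. If $d>n^{-1/2}$, let $\kappa$ be the solution of $\lambda(\delta,\kappa)=\lambda_1$. Lemma \ref{lem:kappa} shows that this solution exists, is unique, and lies within $Cd^2/n$ of $\kappa_0$. The coefficients do not depend on $k$.

\begin{theorem}[Uniform approximation]\label{thm:main}
Let $T$ be the extinction time of \eqref{eq:Y} with these coefficients and with $Y_0=\Gamma_k/(1+s\Gamma_k)$. There is an absolute constant $C$ such that, for all $n\ge1$, $r\ge0$ and $1\le k\le n$,
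\[
\dtv(\tau,T)\le C/n .
\]
\end{theorem}

The proof has three ingredients.
\begin{enumerate}
\item The Gamma kernel intertwines the chain \emph{exactly} with a diffusion operator. After the change of variable $y\mapsto y/(1+sy)$, this operator agrees with the generator of \eqref{eq:Y} up to second order. For linear birth and death processes, intertwinings of this kind were studied by Miclo and Patie \cite{MP}.
\item The error is bounded by comparing generators, as in Stein's method \cite{Ba,BDF}. The derivative bounds come from the self-duality of \eqref{eq:Y}, due to Hutzenthaler and Wakolbinger \cite{HW}.
\item In the supercritical phase, errors could accumulate over an exponentially long time. Matching the principal eigenvalues removes the only term that does so.
\end{enumerate}
For $d>n^{-1/2}$ we do not have a closed formula for $\kappa$.

The next result shows that the error cannot be reduced. We take the value of $r$ for which $\delta=0$. It lies in the critical window, and the limit diffusion of \cite{DL} corresponds to the coefficients $(0,1/n)$.

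\begin{theorem}[Optimality]\label{thm:opt}
Let $r=3n/(3n+1)$ and $k=n$. Let $T_n$ be the extinction time of \eqref{eq:Y} with any coefficients $(\delta_n,\kappa_n)$ such that $\sqrt n\,\delta_n\to0$ and $n\kappa_n\to1$, and with any initial law on $[0,\infty]$. Then
\[
\liminf_{n\to\infty}\ n\,\dtv(\tau,T_n)>0 .
\]
\end{theorem}

The coefficients of Theorem \ref{thm:main} satisfy these conditions, so the error in that theorem is of order exactly $1/n$.

Finally we give the simpler approximations that hold in each phase. Let $u(t)=d/(1-e^{-dt})$, with $u(t)=1/t$ if $d=0$. Then $(1+u(t))^{-k}$ is the distribution function, possibly defective, of the extinction time of the linear birth and death process.

\begin{theorem}[Limit laws with rates]\label{thm:rates}
The following hold for all $1\le k\le n$, with distances in total variation.
\begin{enumerate}
\item \emph{Subcritical.} If $d\le-2n^{-1/2}$, then $\tau$ is within $Cb^{-2}\log b$ of the law with distribution function
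\[
\E\exp\Big(-\frac{u(t)\,\Gamma_k}{1+\beta\Gamma_k/|d|}\Big).
\]
\item \emph{Critical.} If $|d|\le Kn^{-1/2}$, then $\tau$ is within $C_Kk/\sqrt n$ of the law with distribution function $(1+u(t))^{-k}$. Also, $\tau/\sqrt n$ is within $C_K(k^{-1}+n^{-1/2})$ of the extinction time of \eqref{eq:Y} with coefficients $(\sqrt n\,d,1)$, started from $k/\sqrt n$.
\item \emph{Supercritical.} If $d>n^{-1/2}$, then $\tau$ is within $Cb^{-2}$ of the law with distribution function
\[
(1+u(t))^{-k}+(1-r^{-k})(1-e^{-\lambda_1t}).
\]
Moreover, uniformly as $b\to\infty$,
\begin{equation}\label{eq:lam}
\frac1{\lambda_1}=\sqrt{\frac{2\pi}n}\,\frac r{d^2}\,e^{n(\log r+1/r-1)}\big(1+O(b^{-2})\big).
\end{equation}
\end{enumerate}
\end{theorem}

Letting $n\to\infty$ gives the limit laws of \cite{Fo}. The discrete and linear diffusive laws are the limits of $(1+u(t))^{-k}$. When $|d|k\to\infty$, part 1 gives the Gumbel law with the centring $\log(d^2n)-\log(r+|d|n/k)$ of \cite{BHL}. Part 2 gives the non-linear diffusive law. Part 3 gives the threshold and metastable laws in unconditioned form. It also covers $r\to\infty$, at any speed: then $\lambda_1\tau$ tends to a standard exponential for every $k\ge1$.

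Section \ref{sec:comp} sets up the comparison, and Section \ref{sec:diff} collects estimates for the diffusion. Theorems \ref{thm:main} and \ref{thm:rates} are proved in Section \ref{sec:sub} for the subcritical and critical phases, and in Section \ref{sec:super} for the supercritical phase. Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}. When $r=0$, the law in Theorem \ref{thm:main} and in Theorem \ref{thm:rates}(1) is $(1-e^{-t})^k$, which is exact. So we assume $r>0$.

\section{Comparison of generators}\label{sec:comp}

\subsection{The chain}

Let $Q$ be the generator of $X$. Put
\[
p(j)=\prod_{i=1}^{j-1}\beta(n-i),\qquad m(j)=\frac{p(j)}j,\qquad h(j)=\sum_{i=1}^j\frac1{p(i)} .
\]
Then $p(n+1)=0$, and for $1\le j\le n$,
\begin{equation}\label{eq:sym}
m(j)\,Qg(j)=p(j+1)\big(g(j+1)-g(j)\big)-p(j)\big(g(j)-g(j-1)\big).
\end{equation}
So on functions vanishing at $0$, $Q$ is symmetric for $\langle f,g\rangle=\sum_{j=1}^nf(j)g(j)m(j)$. Write $\|\cdot\|$ for the corresponding norm. Let $\lambda_1<\dots<\lambda_n$ be the eigenvalues of $-Q$, with orthonormal eigenvectors $\phi_i$ and $\phi_1>0$.

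It is classical \cite{Ke} that
\begin{equation}\label{eq:mean}
\E_k\tau=\sum_jm(j)\,h(j\wedge k),
\end{equation}
and that under $\P_n$, $\tau$ is a sum of independent exponentials with rates $\lambda_1,\dots,\lambda_n$. We also use the following elementary fact. If $\xi$ is exponential with rate $\lambda$ and $\zeta\ge0$ is independent of $\xi$, then
\begin{equation}\label{eq:shift}
\dtv(\xi,\xi+\zeta)\le\lambda\,\E\zeta .
\end{equation}

\begin{lemma}\label{lem:mean}
If $|d|\le Kn^{-1/2}$, then $\E_n\tau\le C_K\sqrt n$. If $d<0$, then $\E_n\tau\le C|d|^{-1}\log(2+d^2/\beta)$.
\end{lemma}

\begin{proof}
Since $\beta(n-l)\le e^{d-\beta l}$, we have $p(j)/p(i)\le e^{(j-i)(d-\beta j/2)}$ for $i\le j$. Hence
\[
\E_n\tau\le\sum_{j=1}^n\frac1j\sum_{l=0}^{j-1}e^{l(d-\beta j/2)} .
\]
The $j$th term is at most $C_K\min(1,n/j^2)$ in the first case. It is at most $\min\{1,C/(j(|d|+\beta j))\}$ in the second. Now sum over $j$.
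\end{proof}

\subsection{The error equation}

For a function $f$ of $t\ge0$, let $\|f\|_V$ be its total variation after it is extended by $0$ to $t<0$. The total variation distance between two laws is at most the $V$-norm of the difference of their distribution functions.

\begin{lemma}\label{lem:err}
Let $v(t,j)$ be continuous in $t\ge0$ and $C^1$ in $t>0$, with $v(t,0)=1$ and $v(0,j)=0$ for $j\ge1$. Suppose $\Sigma=Qv-\partial_tv$ satisfies $\|\Sigma(\cdot,j)\|_V\le\omega(j)<\infty$. Let
\[
\Delta(j)=\big\|\P_j(\tau\le\cdot)-v(\cdot,j)\big\|_V .
\]
Then $\Delta(0)=0$ and
\begin{equation}\label{eq:subsol}
Q\Delta\ge-\omega\quad\text{on }\{1,\dots,n\}.
\end{equation}
In particular $\Delta\le(\max\omega)\,\E_n\tau$. Moreover,
\begin{equation}\label{eq:L2}
\|\Delta\|\le2\int_0^\infty|\langle\Sigma(t,\cdot),\phi_1\rangle|\,dt+\|\omega\|\sum_{i\ge2}\frac1{\lambda_i}.
\end{equation}
\end{lemma}

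\begin{proof}
The difference $D(t,j)=\P_j(\tau\le t)-v(t,j)$ vanishes at $t=0$ and at $j=0$, and it solves $\partial_tD=QD+\Sigma$. Convolution with $e^{-qt}$ multiplies the $V$-norm by at most $1/q$.

The coefficient $D_i=\langle D,\phi_i\rangle$ is the convolution of $e^{-\lambda_it}$ with $\langle\Sigma,\phi_i\rangle$. So $\|D_i\|_V\le\langle\omega,|\phi_i|\rangle/\lambda_i\le\|\omega\|/\lambda_i$. For $i=1$ we also have $D_1'=\langle\Sigma,\phi_1\rangle-\lambda_1D_1$, so $\|D_1\|_V\le2\int|\langle\Sigma,\phi_1\rangle|\,dt$. Since $\Delta\le\sum_i\|D_i\|_V|\phi_i|$, $\Delta$ is finite and \eqref{eq:L2} holds.

Let $q(j,i)$ be the jump rates and $q(j)$ their sum. Then $D(\cdot,j)$ is the convolution of $e^{-q(j)t}$ with $\sum_iq(j,i)D(\cdot,i)+\Sigma(\cdot,j)$. Hence $q(j)\Delta(j)\le\sum_iq(j,i)\Delta(i)+\omega(j)$, which is \eqref{eq:subsol}. Optional stopping gives $\Delta(j)\le\E_j\int_0^\tau\omega(X_t)\,dt$.
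\end{proof}

\subsection{An exact intertwining}

For $\sigma\ge0$ define $\Lambda_\sigma g(j)=\E\,g\big(\Gamma_j/(1+\sigma\Gamma_j)\big)$.

\begin{lemma}\label{lem:int}
If $g\in C^2[0,\infty)$ has bounded first and second derivatives, then $Q\Lambda_\sigma g=\Lambda_\sigma\B_\sigma g$, where
\[
\B_\sigma=x\big(1+(\beta-\sigma)x\big)(1-\sigma x)^2\partial^2
+x\Big[(d+\beta)(1-\sigma x)-\beta x-2\sigma\big(1+(\beta-\sigma)x\big)(1-\sigma x)\Big]\partial .
\]
\end{lemma}

\begin{proof}
First let $\sigma=0$, so that $\B_0=y\partial^2+(d+\beta)y\partial+\beta y^2(\partial^2-\partial)$. The Gamma densities satisfy
\[
\E[\Gamma_jf(\Gamma_j)]=j\,\E f(\Gamma_{j+1}),\qquad \E f'(\Gamma_{j+1})=\E f(\Gamma_{j+1})-\E f(\Gamma_j).
\]
With $g_j=\E g(\Gamma_j)$, it follows that
\begin{gather*}
\Lambda_0(yg'')(j)=j(g_{j+1}-2g_j+g_{j-1}),\qquad \Lambda_0(yg')(j)=j(g_{j+1}-g_j),\\
\Lambda_0\big(y^2(g''-g')\big)(j)=-j(j+1)(g_{j+1}-g_j).
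\end{gather*}
Therefore $\Lambda_0\B_0g(j)=j(g_{j-1}-g_j)+j(r-\beta j)(g_{j+1}-g_j)$, as required. For $\sigma>0$, substitute $x=y/(1+\sigma y)$, so that $\partial_y=(1-\sigma x)^2\partial_x$.
\end{proof}

Write $\Lambda=\Lambda_s$, and let $L=x\partial^2+x(\delta-\kappa x)\partial$ be the generator of \eqref{eq:Y}. Since $\beta=3s$, we have $(1+2sx)(1-sx)^2=1-3s^2x^2+2s^3x^3$, which has no linear term. Expanding the drift as well, for any $\kappa$ we get
\begin{equation}\label{eq:R}
Q\Lambda=\Lambda(L+R),\qquad R=-s^2x^3(3-2sx)\,\partial^2+\big(4s^3x^3+(\kappa-\kappa_0)x^2\big)\partial .
\end{equation}
Only values $x\in[0,1/s]$ enter here.

\section{The logistic Feller diffusion}\label{sec:diff}

If $Y$ has coefficients $(\delta,\kappa)$ with $\kappa>0$, then $\sqrt\kappa\,Y_{t/\sqrt\kappa}$ has coefficients $(c,1)$, where $c=\delta/\sqrt\kappa$. Until the last paragraph of this section we take coefficients $(c,1)$. Put
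\[
\Phi(x)=cx-x^2/2,\qquad M(dx)=x^{-1}e^{\Phi(x)}dx,\qquad S(x)=\int_0^xe^{-\Phi(z)}dz .
\]
The Green kernel is $G(x,dz)=S(x\wedge z)M(dz)$. We use three published results.
\begin{enumerate}
\item[(a)] The process can be started from $\infty$. The operator $-L$ is self-adjoint on $L^2(M)$, with simple eigenvalues $0<\mu_1<\mu_2<\cdots$ and orthonormal eigenfunctions $\alpha_j$. The unique quasi-stationary distribution $\pi$ is proportional to $\alpha_1\,dM$ \cite{CCL}.
\item[(b)] $\E_xe^{-zY_t}=\E_ze^{-xY_t}$ \cite[Theorem 3]{HW}.
\item[(c)] Under $\P_\infty$, the hitting time of $x$ is a sum of independent exponentials. Their rates $\mu_j^x\ge\mu_j$ are the eigenvalues for the process killed at $x$ \cite{Kent,CM}. Letting $x\downarrow0$, the same holds for $T$ with the rates $\mu_j$.
\end{enumerate}

Letting $z\to\infty$ in (b) gives
\[
F(t,x):=\P_x(T\le t)=\E_\infty e^{-xY_t}.
\]
By It\^o's formula and Jensen's inequality, $\frac d{dt}\E Y_t^i\le A_i-\frac i2(\E Y_t^i)^{1+1/i}$ for some $A_i<\infty$. So $Y_t$ has all moments under $\P_\infty$. Hence for $t>0$, $F(t,\cdot)$ is smooth on $[0,\infty)$ with bounded derivatives, and $\partial_tF=LF$.

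By (b) and symmetry, $x\mapsto\int(1-e^{-xz})\alpha_j(z)M(dz)$ is an eigenfunction for $\mu_j$. It is non-zero by uniqueness of Laplace transforms, so it is a multiple of $\alpha_j$. Thus $\alpha_j$ vanishes at $0$ and has bounded derivatives of all positive orders. In particular
\[
\alpha(x):=\int(1-e^{-xz})\,\pi(dz)
\]
is an increasing, concave multiple of $\alpha_1$.

The substitution $g\mapsto e^{\Phi/2}g$ turns $-L$ into $-x\partial^2+x\big((c-x)^2/4-1/2\big)$ on $L^2(dx/x)$. This is an analytic family of type (B) in $c$ \cite[Ch.~VII]{Kato}. So each $\mu_j=\mu_j(c)$ is analytic, and
\begin{equation}\label{eq:HF}
\mu_j'(c)=\tfrac12\int x(c-x)\,\alpha_j^2\,dM .
\end{equation}

Define
\[
\Pi(z)=\pi((0,z]),\quad w(t)=\P_\infty(T>t),\quad \Theta=\E_\infty T-\frac1{\mu_1},\quad N(x)=\int_0^\infty xe^{-xz/2}\,\Pi(z)\,dz .
\]
Note that $N\le2$.

\begin{lemma}\label{lem:var}
For $x>0$ and $i=1,2$,
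\[
\|x^i\partial^iF(\cdot,x)\|_V\le CN(x),\qquad \int_0^\infty\big|x^i\partial^i\big(F(t,x)+w(t)\alpha(x)\big)\big|\,dt\le C\,\Theta N(x).
\]
Also, $\|F(t,x)-(1-e^{-\mu_1t})\|_V\le2N(x)+2\mu_1\Theta$.
\end{lemma}

\begin{proof}
Let $H_t(z)=\P_\infty(Y_t\le z\mid T>t)$. Run independent copies from $x$ and from $\infty$, and exchange them at their first meeting, as in Karlin and McGregor \cite{KM}. This gives
\[
\P_x(Y_t>z)\,\P_\infty(0<Y_t\le z)\le\P_x(0<Y_t\le z)\,\P_\infty(Y_t>z).
\]
So $\P_\rho(Y_t\le z\mid T>t)\ge H_t(z)$ for every initial law $\rho$. Take for $\rho$ first the law of $Y$ at a positive time under $\P_\infty$, and then $\pi$. We find that $H_t(z)$ is non-decreasing in $t$ and at most $\Pi(z)$. Since $w$ is non-increasing and at most $1$,
\begin{equation}\label{eq:wH}
\|w(t)H_t(z)\|_V\le2\Pi(z).
\end{equation}
Since $G(\infty,\cdot)\ge\int\pi(dy)G(y,\cdot)=\pi/\mu_1$, we also have
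\begin{equation}\label{eq:wH2}
\int_0^\infty w(t)\big(\Pi(z)-H_t(z)\big)dt=\Pi(z)\,\E_\infty T-G(\infty,(0,z])\le\Theta\,\Pi(z).
\end{equation}

Let $f(z)=(-xz)^ie^{-xz}$, so that $|f'(z)|\le Cxe^{-xz/2}$. Integrating by parts,
\[
x^i\partial^iF=-\int f'(z)\,w(t)H_t(z)\,dz,\qquad x^i\partial^i(F+w\alpha)=\int f'(z)\,w(t)\big(\Pi(z)-H_t(z)\big)dz .
\]
The first two claims now follow from \eqref{eq:wH} and \eqref{eq:wH2}.

In the same way, $F(t,x)-F(t,\infty)=\int xe^{-xz}w(t)H_t(z)\,dz$ has $V$-norm at most $2N(x)$. By (c) and \eqref{eq:shift}, $\|F(t,\infty)-(1-e^{-\mu_1t})\|_V\le2\mu_1\Theta$.
\end{proof}

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item If $c\le K$, then $N(x)\le C_K\min\{1,(1+|c|)/x\}$.
\item If $c\ge1/3$, then $\mu_1\le Cc^2e^{-c^2/2}$, $\Theta\le Cc^3$, and
\[
N(x)\le2e^{-cx/4}+Ce^{-c^2/10}\min(1,1/x).
\]
\item For all $c$ and $x$, $0\le-x\alpha''(x)\le(2+c^2/4)\,\alpha'(x)$.
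\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi(dz)\le\mu_1S(z)M(dz)$. So the density of $\pi$ at $z$ is at most
\begin{equation}\label{eq:dens}
\frac{\mu_1}z\int_0^ze^{\Phi(z)-\Phi(y)}dy .
\end{equation}
We bound $\mu_1$ by the Rayleigh quotient $\int g'^2e^\Phi dx\big/\int g^2dM$.

\emph{Part 1.} The choice $g(x)=x$ gives $\mu_1\le C(1+|c|)$. The integrand in \eqref{eq:dens} is at most $e^{K^2/2}$. So $\Pi(z)\le C_K(1+|c|)z$, and the claim follows.

\emph{Part 2.} Take $g(x)=1-e^{-cx}$. The numerator is at most $c$, and the interval $[c,c+1]$ contributes at least $\eta e^{c^2/2}/c$ to the denominator. This bounds $\mu_1$.

By \eqref{eq:dens}, $\Pi(z)\le\mu_1ze^{\Phi(z)}$ for $z\le c$. In particular $\Pi(z)\le Ce^{-c^2/10}\min(1,z)$ for $z\le c/2$. Using $\Pi\le1$ for $z>c/2$ gives the bound on $N$. Finally,
\[
\Theta=\int\pi(dy)\,(\E_\infty T-\E_yT)=\int_0^\infty\Pi(z)\,e^{-\Phi(z)}M((z,\infty))\,dz .
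\]
For $z\le c$ the integrand is at most $\mu_1\sqrt{2\pi}\,e^{c^2/2}\le Cc^2$. For $z>c$ it is at most $z^{-1}\min\{2,1/(z-c)\}$. So $\Theta\le Cc^3$.

\emph{Part 3.} We have $-\alpha''(x)/\alpha'(x)=\E Z$, where $Z$ has density $f(z)$ proportional to $\alpha(z)e^{(c-x)z-z^2/2}$. The identity $\int(zf)'dz=0$ reads
\[
1+\E\big[Z\alpha'(Z)/\alpha(Z)\big]+(c-x)\E Z-\E Z^2=0 .
\]
By concavity, $z\alpha'(z)\le\alpha(z)$. Hence $x\E Z\le2+c\,\E Z-(\E Z)^2\le2+c^2/4$.
\end{proof}

We now return to coefficients $(\delta,\kappa)$, with $c=\delta/\sqrt\kappa$, and rescale $F$, $w$ and $\alpha$ accordingly. Then $\lambda(\delta,\kappa)=\sqrt\kappa\,\mu_1(c)$. The function $v=\Lambda F$ is the distribution function of $T$ in Theorem \ref{thm:main}. It satisfies the hypotheses of Lemma \ref{lem:err}, with $\Sigma=\Lambda RF$ by \eqref{eq:R}. Put
\[
\Omega(x)=C\big(s^2+|\kappa-\kappa_0|\big)\,x\,N(\sqrt\kappa\,x).
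\]
By Lemma \ref{lem:var}, for $x\le1/s$,
\begin{equation}\label{eq:Omega}
\|RF(\cdot,x)\|_V\le\Omega(x),\qquad\int_0^\infty|R(F+w\alpha)(t,x)|\,dt\le\kappa^{-1/2}\Theta\,\Omega(x).
\end{equation}
So any $\omega\ge\Lambda\Omega$ may be used in Lemma \ref{lem:err}.

\section{Subcritical and critical phases}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:main} when $d\le n^{-1/2}$]
Here $\kappa=\kappa_0\ge2\beta/3$, $d\le\sqrt\beta$ and $\beta\le2$, so $c\le2$. Let
\[
\ell=\beta^{-1/2}+\max(-d,0)/\beta .
\]
Then $(1+|c|)/\sqrt\kappa\le C\ell$. By Lemma \ref{lem:N}(1), $\Omega(x)\le Cs^2\min(x,\ell)$. By Jensen's inequality we may take $\omega(j)=Cs^2\min(j,\ell)$.

Let $W(j)=j/(j+\ell)$ and write $z=j+\ell$. Then
\[
-QW(j)=\frac{j\ell}{z(z+1)}\Big(\frac{z+1}{z-1}-r+\beta j\Big)\ge\frac{j\ell}{z(z+1)}\Big(\frac2z+\beta z-2\sqrt\beta\Big).
\]
Since $2/z+\beta z/2\ge2\sqrt\beta$, the last bracket is at least $\beta z/2$. So $-QW(j)\ge\frac\beta6\min(j,\ell)$. By \eqref{eq:subsol} and optional stopping,
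\[
\Delta\le C(s^2/\beta)\,W\le Cr/n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}, part 1]
Since $u'=u(d-u)$, the function $F_0(t,x)=e^{-xu(t)}$ solves $\partial_tF_0=(x\partial^2+dx\partial)F_0$. As $u$ is monotone, $\|x^i\partial^iF_0\|_V\le C$ for $i=1,2$.

Take $\sigma=\beta/|d|\ge\beta$ in Lemma \ref{lem:int}. The terms $-d\sigma x$ and $-\beta x$ in the drift cancel. So on $[0,1/\sigma]$,
\[
\B_\sigma-(x\partial^2+dx\partial)=a_2(x)\,x^2\partial^2+a_1(x)\,x\partial,\qquad|a_1|,|a_2|\le3\sigma .
\]
Apply Lemma \ref{lem:err} with $v=\Lambda_\sigma F_0$ and $\omega=C\sigma$. By Lemma \ref{lem:mean},
\[
\Delta\le Cb^{-2}\,r\log(2+b^2/r)\le Cb^{-2}\log b. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}, part 2]
A direct computation gives
\begin{equation}\label{eq:lin}
(Q-\partial_t)(1+u)^{-j}=\beta j^2u(1+u)^{-j-1}.
\end{equation}
The right side is unimodal in $u$ and at most $\beta j$. So for $v=(1+u)^{-j}$ we may take $\omega(j)=2\beta j$.

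Let $W(j)=1-(1+(K+1)/\sqrt n)^{-j}$. Then $-QW(j)\ge\eta_Kj/n$ for $j\le\sqrt n$, while $W(j)\ge\eta_K$ for $j\ge\sqrt n$. Since $\Delta\le2$, stopping on exit from $(0,\sqrt n)$ gives $\Delta(k)\le C_KW(k)\le C_Kk/\sqrt n$. This is the first claim.

For the second, let $F$ and $L$ correspond to the coefficients $(d,1/n)$, and take $v=\Lambda_0F$. We have
\[
\B_0-L=\beta x^2\partial^2+\beta x\partial-(d/n)\,x^2\partial .
\]
By Lemmas \ref{lem:var} and \ref{lem:N}(1), we may take $\omega=C_K/n$. Lemma \ref{lem:mean} then gives $\Delta\le C_K/\sqrt n$.

It remains to replace $\Gamma_k$ by $k$. We have $\|(x\partial)^iF\|_V\le C$ for $i=1,2$, and both $|\E\log(\Gamma_k/k)|$ and $\E\log^2(\Gamma_k/k)$ are at most $C/k$. Taylor's formula in the variable $\log x$ gives $\|\Lambda_0F(\cdot,k)-F(\cdot,k)\|_V\le C/k$. Rescaling space and time by $\sqrt n$ finishes the proof.
\end{proof}

\section{Supercritical phase}\label{sec:super}

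In this section $d>n^{-1/2}$. Put
\[
x_\star=nd/r,\qquad k_\star=\lceil x_\star\rceil,\qquad p_\star=p(k_\star),\qquad\theta=(1+d/10)^{-1}.
\]
We use the following elementary relations without further comment:
\[
\tfrac14\le b^2\le n,\quad x_\star=b\sqrt n=b^2r/d,\quad dx_\star\ge\tfrac12,\quad d\le\delta\le2d,\quad\theta\le e^{-d/(10r)},\quad r\theta\le10 .
\]
If $r\ge2$, then $b^2\ge n/4$. In particular, $r\le8b^2$ whenever $r\le n$. Powers of $b$ are absorbed into factors $e^{-\eta b^2}$.

For bounded $n$, the total variation bounds are trivial. So, except in the first two paragraphs of the next proof, we assume $n\ge1024$. Then $x_\star\ge16$.

\subsection{Choice of $\kappa$}

\begin{lemma}\label{lem:kappa}
The equation $\lambda(\delta,\kappa)=\lambda_1$ has a unique solution $\kappa$, and $\kappa\le\kappa_0$. For this $\kappa$ we have $\langle\Lambda R\alpha,\phi_1\rangle=0$ and
\[
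c^2\ge b^2/2,\qquad\lambda_1\le Cde^{-b^2/5},\qquad s^2+\kappa_0-\kappa\le Cd^2/n .
\]
If $r\le n$, then also $c\le Cb^2$.
\end{lemma}

\begin{proof}
For any $\kappa>0$, apply \eqref{eq:R} to $\alpha$ and pair with $\phi_1$. This gives
\begin{equation}\label{eq:pair}
\langle\Lambda R\alpha,\phi_1\rangle=\big(\lambda(\delta,\kappa)-\lambda_1\big)\langle\Lambda\alpha,\phi_1\rangle .
\end{equation}
At $\kappa=\kappa_0$ we have $R\alpha\ge0$ on $[0,1/s]$, since $\alpha$ is increasing and concave. So $\lambda(\delta,\kappa_0)\ge\lambda_1$.

The function $\kappa\mapsto\lambda(\delta,\kappa)$ is analytic, and it is non-decreasing by the comparison theorem for \eqref{eq:Y}. By Lemma \ref{lem:N}(2), for $c\ge1/3$,
\begin{equation}\label{eq:lamc}
\lambda(\delta,\kappa)\le C\delta\,c\,e^{-c^2/2},
\end{equation}
which tends to $0$ with $\kappa$. So there is a unique solution, and it is at most $\kappa_0$. Since $\kappa_0\le2r^2/n$, we get $c^2\ge b^2/2$, and in particular $c\ge1/3$. Then \eqref{eq:lamc} bounds $\lambda_1$. Also $s^2=d^2/(9nb^2)\le Cd^2/n$.

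\emph{Case 1: $r\le2$.} By Lemma \ref{lem:N}(3), for every $\kappa>0$,
\[
R\alpha\le\big(s^2(10+c^2)-(\kappa_0-\kappa)\big)\,x^2\alpha'\quad\text{on }[0,1/s].
\]
We have $\kappa_0\ge3s$. So for $\kappa\ge\kappa_0/2$ we have $c^2\le2\delta^2/(3s)\le Cb^2$, and
\[
s^2(10+c^2)\le s\big(10s+\tfrac23\delta^2\big)<\kappa_0/2 .
\]
Thus $R\alpha<0$ at $\kappa=\kappa_0/2$, and by \eqref{eq:pair} the solution exceeds $\kappa_0/2$. At the solution the left side of \eqref{eq:pair} vanishes. This forces $\kappa_0-\kappa\le s(10s+\frac23\delta^2)\le Cd^2/n$.

\emph{Case 2: $r\ge2$.} Here $\kappa_0\le8d^2/n$. If also $r\le n$, then \eqref{eq:mean} gives $1/\lambda_1\le\E_n\tau\le nr^{n-1}\le n^n$. With \eqref{eq:lamc} this gives $c\le Cn\le Cb^2$.
\end{proof}

\subsection{Reduction to the equilibrium state}

Since $p(j+1)/p(j)=1+\beta(x_\star-j)$, the function $p$ increases up to $k_\star$ and decreases afterwards. Comparison with a geometric series gives, for $i>x_\star$,
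\begin{equation}\label{eq:tail}
\sum_{j\ge i}\frac{p(j)}{p(i)}\le\min\Big\{4x_\star,\ \frac1{\beta(i-x_\star)}\Big\},\qquad\sum_jp(j)\le6x_\star p_\star .
\end{equation}
(For the bounds involving $x_\star$, split the sum at $2x_\star$.) The ratio $p(j+1)/p(j)$ is at least $1+d/4$ for $j\le3x_\star/4$. Hence
\begin{equation}\label{eq:low}
p(j)\le p_\star e^{-b^2/32}\quad\text{for }j\le x_\star/2 .
\end{equation}

Let $\tau_\star$ be the hitting time of $\{0,k_\star\}$. Let $G_\star$ be the Green function of $X$ killed at $\tau_\star$, and put $\T=\sum_jG_\star(j,j)$.

\begin{lemma}\label{lem:trace}
Both $\max_k\E_k\tau_\star$ and $\sum_{i\ge2}1/\lambda_i$ are at most $\T$, and $\T\le Cb^6/d$.
\end{lemma}

\begin{proof}
The first bound holds because $G_\star(k,j)\le G_\star(j,j)$. The second is Cauchy's interlacing theorem, applied to the deletion of row and column $k_\star$.

By \eqref{eq:sym}, $G_\star(j,j)/m(j)$ is the effective resistance from $j$ to $\{0,k_\star\}$, when the edge $\{i-1,i\}$ has conductance $p(i)$. For $j<k_\star$, using one side at a time,
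\[
G_\star(j,j)\le m(j)h(j)\le r^{j-1},\qquad G_\star(j,j)\le\frac1j\sum_{j<i\le k_\star}\frac{p(j)}{p(i)}\le\frac{k_\star}j\min(1,1/\beta).
\]
If $r\le2$, use the first bound for $j\le1/d$ and the second for $j>1/d$. The total is at most $e/d+dk_\star^2\le Cb^4/d$. If $r\ge2$, the second bound gives a total of at most $n^3/r\le Cb^6/d$.

States $j>k_\star$ exist only if $r\le n$. By \eqref{eq:tail}, they contribute
\[
\sum_{i>k_\star}\sum_{j\ge i}\frac{p(j)}{j\,p(i)}\le\sum_{k_\star<i<2x_\star}\frac{4x_\star}i+\sum_{i\ge2x_\star}\frac2{\beta i^2}\le Cx_\star\le Cb^4/d. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:max}
Suppose that in Lemma \ref{lem:err}, $\omega(j)\le A\big(d^2j\theta^{j+1}+de^{-b^2/22}\big)$ for all $j$. Then $\Delta(k)\le\Delta(k_\star)+CA$ for all $k$.
\end{lemma}

\begin{proof}
Let $W(j)=25\,\theta^j$. A direct computation gives
\[
QW(j)+d^2j\theta^{j+1}=\tfrac52\,dj\theta^{j+1}(\beta j-d/2).
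\]
The right side is non-positive for $j\le x_\star/2$. For $j>x_\star/2$ it is at most $25d\,(j^2/n)\,e^{-dj/(10r)}\le Cde^{-\eta b^2}$. So \eqref{eq:subsol} gives $Q(\Delta-AW)\ge-CAde^{-\eta b^2}$. By optional stopping at $\tau_\star$ and Lemma \ref{lem:trace},
\[
\Delta(k)\le AW(k)+\Delta(k_\star)+CAb^6e^{-\eta b^2}. \qedhere
\]
\end{proof}

\subsection{Uniform approximation for $r\le n$}

\begin{proof}[Proof of Theorem \ref{thm:main} when $d>n^{-1/2}$ and $r\le n$]
Take $v=\Lambda F$. By Lemmas \ref{lem:N}(2) and \ref{lem:kappa}, and since $1/\sqrt\kappa=c/\delta$,
\[
\Omega(x)\le\frac{Cd^2}n\Big(xe^{-dx/4}+e^{-b^2/22}\min(x,1/d)\Big).
\]
Let $x=y/(1+sy)\le y$. If $y\le1/s$, then $x\ge y/2$. If $y>1/s$, then $dx\ge d/(2s)\ge3b^2/2$, and the first term is absorbed by the second. Since $\E[\Gamma_je^{-d\Gamma_j/10}]=j\theta^{j+1}$, we may take
\[
\omega(j)=\frac Cn\Big(d^2j\theta^{j+1}+de^{-b^2/22}\min(dj,1)\Big).
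\]
By Lemma \ref{lem:max}, it is enough to show that $\Delta(k_\star)\le C/n$.

\emph{Size of $\omega$.} We have $\max\omega\le Cd/n$. For $j>x_\star/2$ we have $\theta^j\le e^{-b^2/20}$. Together with \eqref{eq:tail}, \eqref{eq:low} and $dx_\star\le8b^4$, this gives
\begin{equation}\label{eq:om1}
\langle\omega,1\rangle\le\frac{Cd^2}n\sum_jp(j)\big(\theta^j+e^{-b^2/22}\big)\le\frac{Cd}n\,p_\star e^{-\eta b^2}.
\end{equation}
Hence $\|\omega\|\le C(d/n)\sqrt{p_\star}\,e^{-\eta b^2}$.

\emph{The principal mode.} Since $\langle\Lambda R\alpha,\phi_1\rangle=0$, we have $\langle\Sigma,\phi_1\rangle=\langle\Lambda R(F+w\alpha),\phi_1\rangle$. By \eqref{eq:Omega} and Lemmas \ref{lem:N}(2) and \ref{lem:kappa},
\[
\int_0^\infty|\langle\Sigma,\phi_1\rangle|\,dt\le\kappa^{-1/2}\Theta\,\|\omega\|\le\frac{Cc^4}d\|\omega\|\le\frac{Cb^8}d\|\omega\| .
\]
Now \eqref{eq:L2} and Lemma \ref{lem:trace} give $\|\Delta\|\le Cn^{-1}\sqrt{p_\star}\,e^{-\eta b^2}$.

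\emph{A pointwise bound.} Let $l=\lfloor1/(4d)\rfloor\le x_\star/2$ and $I=\{k_\star-l,\dots,k_\star\}$. On $I$ we have $p\ge p_\star r^{-l}\ge p_\star/2$. So
\[
m(I)\ge\frac{p_\star}{8dk_\star}\ge\frac{p_\star}{Cb^4},
\]
and some $k'\in I$ has $\Delta(k')\le\|\Delta\|/\sqrt{m(I)}\le C/n$.

Multiply \eqref{eq:subsol} by $m(j)$ and sum over $j\ge i$. By \eqref{eq:sym}, this gives $\Delta(i)-\Delta(i-1)\le\langle\omega,1\rangle/p(i)$. So, by \eqref{eq:om1},
\[
\Delta(k_\star)\le\Delta(k')+2l\,\langle\omega,1\rangle/p_\star\le C/n. \qedhere
\]
\end{proof}

\subsection{Rapid extinction and metastability}

Write $\mathcal E(t)=1-e^{-\lambda_1t}$. The last bound of Lemma \ref{lem:var}, with Lemmas \ref{lem:N}(2) and \ref{lem:kappa}, gives $\|F(\cdot,x)-\mathcal E\|_V\le C(e^{-dx/4}+e^{-\eta b^2})$. Averaging over the initial value as above,
\begin{equation}\label{eq:Texp}
\|\Lambda F(\cdot,k)-\mathcal E\|_V\le C\big(\theta^k+e^{-\eta b^2}\big).
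\end{equation}

\begin{proof}[Proof of the total variation bound in Theorem \ref{thm:rates}, part 3]
Take $v(t,j)=(1+u(t))^{-j}+(1-r^{-j})\mathcal E(t)$. Since $u$ decreases to $d$,
\begin{equation}\label{eq:vexp}
\|v(\cdot,j)-\mathcal E\|_V\le2r^{-j}\le2\theta^j .
\end{equation}
By \eqref{eq:lin} and its limit as $t\to\infty$,
\[
\Sigma(t,j)=\beta j^2u(1+u)^{-j-1}-\beta j^2d\,r^{-j-1}\mathcal E(t)-(1-r^{-j})\lambda_1e^{-\lambda_1t}.
\]
For $u\ge d$, write $z=u/(1+u)$. Then
\[
ju(1+u)^{-j-1}=jz(1-0.9z)^j(1+u/10)^{-j}\le C\theta^j .
\]
So $\|\Sigma(\cdot,j)\|_V\le C\beta j\theta^j+2\lambda_1$. Since $\beta\le b^{-2}d^2\theta$ and $\lambda_1\le Cde^{-b^2/5}$, Lemma \ref{lem:max} applies with $A=Cb^{-2}$.

It remains to show that $\Delta(k_\star)\le Cb^{-2}$. Since $\theta^{k_\star}\le e^{-b^2/10}$, by \eqref{eq:vexp} it suffices to prove this bound for $\|\P_{k_\star}(\tau\le\cdot)-\mathcal E\|_V$. If $r\le n$, it follows from \eqref{eq:Texp} and the case of Theorem \ref{thm:main} just proved. If $r>n$, then $k_\star=n$. In that case \eqref{eq:shift} and Lemma \ref{lem:trace} give the bound $2\lambda_1\T\le Cb^6e^{-b^2/5}$.
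\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $d>n^{-1/2}$ and $r>n$]
Here $b^2\ge n/4$ and $\theta\le10/n$. By the preceding proof and \eqref{eq:vexp}, $\tau$ is within $C/n$ of the exponential law $\mathcal E$. By \eqref{eq:Texp}, so is $T$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lam}]
We have $\E_n\tau=\sum_i1/\lambda_i=\E_n\tau_\star+\E_{k_\star}\tau$. So Lemma \ref{lem:trace} gives $|1/\lambda_1-\E_{k_\star}\tau|\le Cb^6/d$. The main term in \eqref{eq:lam} is at least $e^{b^2/2}/(db)$, so this error is negligible. We now evaluate \eqref{eq:mean} at $k_\star$.

Let $J=\lceil x_\star/2\rceil$. For $i<J$ we have $p(i+1)\ge(1+d/2)^i$, so $p(J)\ge e^{\eta b^2}$. Summing the identity $1/p(i)-1/p(i+1)=(d-\beta i)/p(i+1)$ over $i<J$ gives
\[
d\,h(J)=r-\frac1{p(J)}+\beta\sum_{i<J}\frac i{p(i+1)}=r+O(b^{-2}).
\]
Also $h(k_\star)-h(J)\le x_\star/p(J)$. Hence $h(j\wedge k_\star)=(r/d)(1+O(b^{-2}))$ for all $j\ge J$.

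Next, $p(j)=Z\,\P(\xi=j)$, where $n-\xi$ is Poisson with mean $n/r$ and $Z=n!\,\beta^ne^{n/r}/r$. The variable $\xi$ has mean $x_\star$ and variance at most $x_\star^2/b^2$. Expanding $1/\xi$ about $x_\star$ and using Chebyshev's inequality,
\[
\sum_{j\ge J}m(j)=\frac Z{x_\star}\big(1+O(b^{-2})\big).
\]
Since $h(j)\le j$ for $j<J$, these states contribute at most $Z\,\P(\xi<J)\le Ze^{-b^2/8}$ to \eqref{eq:mean}, by the Chernoff bound. Thus $\E_{k_\star}\tau=Zb^{-2}(1+O(b^{-2}))$. Stirling's formula now gives \eqref{eq:lam}.
\end{proof}

\section{Optimality}\label{sec:opt}

We show that an error $o(1/n)$ would force the low eigenvalues of the chain and of the diffusion to agree to that order. Two coefficients are not enough to achieve this.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Suppose that $\varepsilon_n:=\dtv(\tau,T_n)=o(1/n)$ along a subsequence. Here $\delta=0$ and $n\kappa_0\to1$. Measure time in units of $\kappa_0^{-1/2}$, and rescale $Q$, $\lambda_i$, $\tau$ and $T_n$ accordingly. The eigenvalues of the competing diffusion become
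\[
\nu_j=\varrho_n\,\mu_j(c_n),\qquad\varrho_n=\sqrt{\kappa_n/\kappa_0}\to1,\qquad c_n=\delta_n/\sqrt{\kappa_n}\to0 .
\]
The sums $\sum_j1/\nu_j$ and $\sum_i1/\lambda_i$ are the mean extinction times from $\infty$ and from $n$. They stay bounded, by comparison in \eqref{eq:Y} and by Lemma \ref{lem:mean}. From now on, $\mu_j$, $\alpha_j$ and $M$ refer to $c=0$.

\medskip\noindent\textbf{Step 1: the spectra are close.} We use a Blaschke product, as in the classical proof of M\"untz's theorem. Let
\[
P(z)=\prod_j(1+z/\nu_j),\qquad P_1(z)=\prod_i(1+z/\lambda_i).
\]
Then $\E_ne^{-z\tau}=1/P_1(z)$. By (c) and the strong Markov property, the extinction time of the diffusion from $x$ has Laplace transform $\prod_j(1+z/\nu_j^x)/P(z)$, with $\nu_j^x\ge\nu_j$. Averaging over the initial law, $\E e^{-zT_n}=U(z)/P(z)$, where $U$ is entire and $|U(z)|\le P(|z|)$.

The function
\[
\Psi(z)=\frac{U(z)P_1(z)-P(z)}{P(-z)P_1(-z)}
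\]
is analytic in $\operatorname{Re}z\le0$, where its denominator has modulus at least $1$. For each fixed $n$ we have $\log|\Psi(z)|\le o(|z|)$ there, because $\sum1/\nu_j<\infty$. On the imaginary axis,
\[
|\Psi(z)|=\big|\E e^{-zT_n}-\E e^{-z\tau}\big|\le2\varepsilon_n .
\]
By the Phragm\'en--Lindel\"of theorem, $|\Psi|\le2\varepsilon_n$ in the whole half-plane. Taking $z=-\lambda_i$ gives
\[
|P(-\lambda_i)|\le2\varepsilon_nP(\lambda_i)P_1(\lambda_i)\le C_K\varepsilon_n\quad\text{whenever }\lambda_i\le K .
\]
The $\nu_j$ converge to the distinct numbers $\mu_j$, and $\sum1/\nu_j$ is bounded. So in $P(-\lambda_i)$, the product of all factors other than the one with $\nu_j$ nearest to $\lambda_i$ is bounded away from $0$. Therefore every $\lambda_i\le K$ is within $C_K\varepsilon_n=o(1/n)$ of some $\nu_j$.

\medskip\noindent\textbf{Step 2: the correction of order $1/n$.} Fix $j$. Let $g(x)=\alpha_j(\sqrt{\kappa_0}\,x)$ and $f=\Lambda g$. By \eqref{eq:R} with $\kappa=\kappa_0$,
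\[
Qf=-\mu_jf+\rho,\qquad\rho=\kappa_0^{-1/2}\Lambda Rg .
\]
We have $ns^2/\kappa_0\to1/9$, and the derivatives of $\alpha_j$ are bounded. So as $i/\sqrt n\to x$,
\[
f(i)\to\alpha_j(x),\qquad n\rho(i)\to-\tfrac13x^3\alpha_j''(x),\qquad p(i)\to e^{-x^2/2}.
\]
For fixed $j$ we also have $f(i)=O(i/\sqrt n)$, $n\rho(i)=O((i/\sqrt n)^3)$ and $p(i)\le e^{-i(i-1)/2n}$. By dominated convergence, $\|f\|\to1$, $\|\rho\|=O(1/n)$ and
\[
-n\langle f,\rho\rangle\to\chi_j:=\frac13\int x^3\alpha_j''\,\alpha_j\,dM .
\]

Give $\lambda_i$ the probability $\langle f,\phi_i\rangle^2/\|f\|^2$. Then $\lambda_i-\mu_j$ has mean $(\chi_j+o(1))/n$ and second moment $O(n^{-2})$. So the eigenvalues outside a small fixed neighbourhood of $\mu_j$ contribute $O(n^{-2})$, both to the total mass and to the mean. By Step 1, those inside equal $\nu_j+o(1/n)$. Hence $\nu_j-\mu_j=(\chi_j+o(1))/n$, that is,
\[
(\varrho_n-1)\big(\mu_j+o(1)\big)+c_n\big(\mu_j'(0)+o(1)\big)=\frac1n\big(\chi_j+o(1)\big).
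\]
This holds for every $j$. Normalize the vector $(\varrho_n-1,c_n,1/n)$ and pass to a convergent subsequence. We conclude that the three sequences $(\mu_j)$, $(\mu_j'(0))$ and $(\chi_j)$ are linearly dependent.

\medskip\noindent\textbf{Step 3: they are linearly independent.} Write $\mu=\mu_j$ and $[a]=\int x^a\alpha_j^2\,dM$, so that $[0]=1$. By \eqref{eq:HF}, $\mu_j'(0)=-[2]/2$.

We use the standard hypervirial identities. The function $y=e^{-x^2/4}\alpha_j$ solves $y''=Vy$ with $V=x^2/4-1/2-\mu/x$. So $(y^2)'''=4V(y^2)'+2V'y^2$. Multiply by $x^a$ for $a=1,2,3$ and integrate by parts. The boundary terms vanish, and we get
\begin{equation}\label{eq:vir}
[3]=[1]+\mu,\qquad3[4]=4[2]+6\mu[1],\qquad2[5]=3[3]+5\mu[2]+3[1].
\end{equation}
Since $x\alpha_j''=x^2\alpha_j'-\mu\alpha_j$, one more integration by parts and \eqref{eq:vir} give
\[
3\chi_j=\tfrac12\big([5]-3[3]\big)-\mu[2]=\tfrac14\,\mu\big([2]-3\big).
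\]

Now let $j\to\infty$, so that $\mu\to\infty$. The first identity in \eqref{eq:vir} and H\"older's inequality give $[3]=O(\mu)$, and so $[2]=O(\mu^{2/3})$. Also $[2]\to\infty$. Indeed, if $[2]$ were bounded along a subsequence, the second identity would give $[4]=O(\mu)$. Then $\mu\le[3]\le\sqrt{[2][4]}=O(\sqrt\mu)$, which is impossible.

Therefore $\chi_j/\mu_j\to\infty$ and $\mu_j/|\mu_j'(0)|\to\infty$. The three sequences have different orders of growth, so they are linearly independent. This contradicts Step 2.
\end{proof}

\end{document}
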